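\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Distinct degrees and extremal graphs]{Distinct degrees in induced subgraphs and extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $G$, let $\hom(G)$ be the largest order of a clique or an independent set, and let $f(G)$ be the largest number of distinct degrees in an induced subgraph. We prove the exact bound $f(G)\geq\lceil n/h\rceil$ for every large $n$-vertex graph with $\hom(G)\leq h$, provided that $h\geq\sqrt n\,(\log n)^{16}$. Tur\'an graphs attain this bound. It was previously known for $h=\Omega(n^{9/10})$, by a theorem of Jenssen, Keevash, Long and Yepremyan, and the exponent $1/2$ cannot be lowered.

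In the same range, we determine all graphs with $f(G)=n/h$. Up to complementation, they are the joins of graphs each of which consists of $h$ disjoint cliques of a common order.

The proofs adapt the grouped separation argument of Zeng, Xue and Zeng for Abelian maximal pattern complexity.
\end{abstract}

\subjclass[2020]{Primary 05C55; Secondary 05C07, 05C35, 05D40.}
\keywords{Distinct degrees; homogeneous sets; Tur\'an graphs; additive bases}
\maketitle

\section{Introduction}

The homogeneous number is a central parameter of Ramsey theory. A set of vertices of a graph $G$ is \emph{homogeneous} if it is a clique or an independent set, and $\hom(G)$ denotes the largest size of such a set. A graph without large homogeneous sets is expected to have many different induced subgraphs, and degrees provide a simple measure of this variety. For $v\in V(G)$ and $S\subset V(G)$, let $c_S(v)$ be the number of neighbors of $v$ in $S$, and define
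\begin{equation*}
f(G):=\max_{S\subset V(G)}\bigl|\{c_S(v):v\in S\}\bigr|.
\end{equation*}

The problem is to minimize $f(G)$ over the $n$-vertex graphs with $\hom(G)\leq h$. For $h=O(\log n)$, Erd\H{o}s, Faudree and S\'os \cite{Erdos1992} conjectured that $f(G)=\Omega(\sqrt n)$. Bukh and Sudakov \cite{BS2007} proved this, and Jenssen, Keevash, Long and Yepremyan \cite{JKLY2020} found the correct order $n^{2/3}$.

For large $h$ the natural example is the Tur\'an graph, that is, the complete multipartite graph whose parts are as equal as possible. If $h\geq\sqrt n$, the Tur\'an graph with $\lceil n/h\rceil$ parts satisfies $\hom(G)\leq h$ and $f(G)\leq\lceil n/h\rceil$. Narayanan and Tomon \cite{NT2018} conjectured that it is exactly optimal when $n/h$ is bounded and $n$ is large, and optimal up to a constant factor whenever $h>\sqrt n$. The first conjecture was confirmed in the following form.

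\begin{theorem}[\cite{JKLY2020}]\label{thm:JKLY}
There is a constant $C$ such that, if $h\geq Ck^9$, then every graph $G$ with more than $(k-1)h$ vertices and $\hom(G)\leq h$ satisfies $f(G)\geq k$.
\end{theorem}

Thus the Tur\'an graph is extremal for $h=\Omega(n^{9/10})$. The authors of \cite{JKLY2020} pointed out that lowering this exponent to $1/2$ seems to require new ideas. Long and Ploscaru reached the exponent $1/2$ at the price of a logarithmic loss in the conclusion.

\begin{theorem}[\cite{LP2023}]\label{thm:LP}
If $h\geq\sqrt n$, then every $n$-vertex graph $G$ with $\hom(G)\leq h$ satisfies $f(G)=\Omega\bigl((n/h)\log^{-7/2}(n/h)\bigr)$.
\end{theorem}

They also determined the minimum up to a factor $n^{o(1)}$ for $h\leq\sqrt n$ \cite{LP2024}. To our knowledge, no exact result was available beyond the range of Theorem \ref{thm:JKLY}.

A related counting problem occurs in combinatorics on words. Zeng, Xue and Zeng \cite{ZXZ2026} interpret the Abelian pattern complexity of a binary word as the number of distinct degrees on one side of a bipartite incidence graph. Their lower bound for general alphabets \cite[Lemma 5.2 and Theorem 7.9]{ZXZ2026} is proved in two steps. Base points are divided into groups, and each group is separated by coordinates which distinguish a point from its predecessors. Different groups are then separated by coordinates which are constant on every group, using affine independence. We carry this scheme over to finite graphs.

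\medskip\noindent\textbf{Main results.} Our first theorem gives the exact minimum down to the exponent $1/2$.

\begin{maintheorem}\label{thm:main-exact}
Let $n$ be sufficiently large, and let $h$ be an integer with $\sqrt n\,(\log n)^{16}\leq h\leq n$. Then every $n$-vertex graph $G$ with $\hom(G)\leq h$ satisfies $f(G)\geq\lceil n/h\rceil$. The Tur\'an graph with $\lceil n/h\rceil$ parts attains this bound.
\end{maintheorem}

We next describe the graphs with $f(G)=n/h$. Write $hK_q$ for the disjoint union of $h$ cliques of order $q$. The \emph{join} of disjoint graphs is obtained by adding all edges between them.

\begin{maintheorem}\label{thm:main-extremal}
Let $n,h$ and $G$ be as in Theorem \ref{thm:main-exact}. Then $f(G)=n/h$ if and only if $G$ or its complement is the join of $hK_{q_1},\ldots,hK_{q_m}$ for some positive integers $q_1,\ldots,q_m$.
\end{maintheorem}

The examples with $q_1=\cdots=q_m$ appear in \cite{NT2018}.

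Let $h_0(k)$ be the least integer such that the conclusion of Theorem \ref{thm:JKLY} holds for all $h\geq h_0(k)$. That theorem gives $h_0(k)=O(k^9)$. We determine the exponent.

\begin{maintheorem}\label{thm:main-threshold}
There is a constant $C$ such that, for all sufficiently large $k$,
\begin{equation*}
k(\log k)^{-2}\leq h_0(k)\leq Ck(\log k)^{32}.
\end{equation*}
In particular, $h_0(k)=k^{1+o(1)}$.
\end{maintheorem}

We do not determine the correct power of the logarithm; see Question \ref{q:log}.

An infinite word supplies fresh coordinates without limit, whereas our coordinates are scarce and no degree may be wasted. Our groups are the classes of equal rows in an optimal low-rank approximation of the adjacency matrix. Within a group, target values are chosen in the reverse of the order in which they are realized. The groups are then separated modulo a prime. Partitions into classes of similar vertices are already used in \cite{NT2018,JKLY2020}, and our triangular configurations are related to the control graphs of \cite{JKLY2020}.

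Section \ref{sec:prelim} contains the notation and the tools. The approximation is constructed in Section \ref{sec:model}, and Section \ref{sec:grouped} derives a lower bound for $f(G)$ from it. The three main theorems are proved in Section \ref{sec:proofs}.

\section{Definitions and preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are natural. We write $V$ for the vertex set of $G$, $A$ for its adjacency matrix and $A_v$ for the row of $v$. The letters $c_S(v)$ keep their meaning when $v\notin S$.

We use the theorem of Caro and Wei, together with the equality case of Tur\'an's theorem; see \cite{AS}.

\begin{theorem}\label{thm:CW}
A graph with $N$ vertices and average degree $d$ has independence number at least $\sum_v1/(1+\deg v)\geq N/(1+d)$. If the independence number equals $N/(1+d)$, then the graph is a disjoint union of cliques of equal order.
\end{theorem}

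We also use the following form of Chernoff's inequality. If $Z$ is a sum of independent random variables with values in $[0,b]$, then
\begin{equation}\label{eq:chernoff}
\Pr(Z\geq z)\leq2^{-z/b}\quad\text{for every }z\geq6\E Z.
\end{equation}

Let $W$ be a finite set. The \emph{support} $\supp\Sigma$ of a subspace $\Sigma\subset\Q^W$ is the set of coordinates at which some vector of $\Sigma$ is nonzero.

\begin{definition}
A subspace $\Theta\subset\Q^W$ is $g$-dense if $|\supp\Sigma|\geq g\dim\Sigma$ for every subspace $\Sigma\subset\Theta$. A base for $\Theta$ is a set $B\subset W$ such that the restriction map $\Theta\to\Q^B$ is an isomorphism.
\end{definition}

Subspaces of a $g$-dense space are $g$-dense. Edmonds' base packing theorem, applied to the coordinate functionals on $\Theta$, reads as follows.

\begin{theorem}[\cite{Edmonds1965}]\label{thm:Edmonds}
If $g$ is a positive integer and $\Theta\subset\Q^W$ is $g$-dense, then $W$ contains $g$ pairwise disjoint bases for $\Theta$.
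\end{theorem}

The next lemma shows that density survives a random deletion. Its counting argument is of the kind used by Karger \cite{Karger1998} for sampling in matroids.

\begin{lemma}\label{lem:deletion}
Let $|W|\leq n$, and let $\Theta\subset\Q^W$ be $g$-dense, where $g$ is a positive integer. Let $K$ be the union of independent random sets $K_j\subset W$ with $|K_j|\leq b$. Suppose that $\sum_j\Pr(w\in K_j)\leq1/12$ for every $w\in W$. Then, except with probability at most $(n+1)^42^{-g/(2b)}$, every subspace $\Sigma\subset\Theta$ satisfies $|\supp\Sigma\setminus K|\geq\frac g2\dim\Sigma$.
\end{lemma}

\begin{proof}
Fix $g$ disjoint bases, and view the elements of $W$ as functionals on $\Theta$. Let $Z$ be the support of a nonzero subspace, and put $z:=|Z|\geq g$. One of the bases, say $B$, satisfies $|B\cap Z|\leq z/g$. The set $W\setminus Z$ contains every element of $W$ in its own span. This span is generated by $B\setminus Z$ and at most $z/g$ further elements of $W$. Hence there are at most $(n+1)^{3z/g}$ supports of size $z$.

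By (\ref{eq:chernoff}), applied to $\sum_j|K_j\cap Z|$, we have $\Pr(|K\cap Z|\geq z/2)\leq2^{-z/(2b)}$. We may assume that $(n+1)^32^{-g/(2b)}\leq1$. Summing over all supports and over $g\leq z\leq n$ gives the result.
\end{proof}

The last lemma is, up to the constant, a theorem of Alon, Linial and Meshulam \cite{ALM1991}. We include a proof by the group algebra method of Olson \cite{Olson1969}.

\begin{lemma}\label{lem:additive}
Let $p$ be a prime and let $r<2^j$. Suppose that a family of vectors in $\F_p^r$ contains $2pj$ disjoint spanning subfamilies. Then every vector of $\F_p^r$ is the sum of a subfamily.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $\mathcal B$ be the union of $2p$ of the spanning subfamilies. Choose a maximal $B\subset\mathcal B$ such that $P:=\prod_{v\in B}(1-[v])$ is nonzero in the group algebra of $\F_p^r$ over $\F_p$. This algebra is $\F_p[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p)$, and no $1-[v]$ has a constant term. Hence $|B|\leq(p-1)r$.

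By maximality, $P[v]=P$ for every $v\in\mathcal B\setminus B$. Thus the support of $P$, which consists of subset sums of $B$, contains a coset of the span $\Lambda$ of $\mathcal B\setminus B$. One of the $2p$ subfamilies has at most $r/2$ members in $B$, so $\Lambda$ has codimension at most $r/2$. By induction, the subset sums of the remaining subfamilies cover $\F_p^r/\Lambda$, and the lemma follows.
\end{proof}

\section{A low-rank model of the adjacency matrix}\label{sec:model}

In this section and the next, $n,h$ and $G$ are as in Theorem \ref{thm:main-exact}. Put
\begin{equation*}
L:=\lfloor\log n\rfloor,\quad k:=\lceil n/h\rceil,\quad\gamma':=2L^{23}k,\quad D:=L^{24}k,\quad\gamma:=L^{26}k.
\end{equation*}
The hypothesis on $h$ gives
\begin{equation}\label{eq:h}
h\geq L^{32}k/2.
\end{equation}
All estimates below are asserted for sufficiently large $n$.

A \emph{model} is a triple $(T,W,M)$ with $T,W\subset V$ and $M\in\Q^{T\times W}$. An \emph{error} is a pair $(v,w)\in T\times W$ with $M_{vw}\neq A_{vw}$. The point of the following proposition is that the vertices left out of the model produce many independent rows.

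\begin{proposition}\label{prop:model}
There is a model $(T,W,M)$ with the following properties, where $y:=|V\setminus T|$ and $\Theta$ is the row space of $M$.
\begin{enumerate}
\item $|V\setminus W|\leq y$.
\item Every row and every column contains at most $D$ errors.
\item The space $\Theta$ is $\gamma$-dense.
\item There is a set $U\subset V\setminus T$ with $|U|\geq y/(4\gamma)$ such that the vectors $A_u|_W$ $(u\in U)$ are linearly independent modulo $\Theta$, and span together with $\Theta$ a $\gamma'$-dense space.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a model minimizing the cost
\begin{equation*}
|V\setminus T|+|V\setminus W|+\frac{\text{number of errors}}{D}+\gamma\rank M.
\end{equation*}
Since $A$ is symmetric, transposition preserves the cost, so we may assume (1). Deleting a row or column with more than $D$ errors would lower the cost, which proves (2). Deleting the columns in $\supp\Sigma$ lowers the rank by at least $\dim\Sigma$ for every subspace $\Sigma\subset\Theta$. This proves (3).

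Let $U\subset V\setminus T$ be maximal with the independence and density properties in (4); the empty set has them. Put $t:=|U|$, and let $\Theta^+$ be the resulting $\gamma'$-dense space. Choose a subspace $\Sigma\subset\Theta^+$ maximizing $2\gamma'\dim\Sigma-|\supp\Sigma|$. Write $c:=\dim\Sigma$ and $Z:=\supp\Sigma$. Since $\dim(\Sigma\cap\Theta)\geq c-t$, we have
\begin{equation*}
\gamma(c-t)\leq|Z|\leq2\gamma'c\leq\gamma c/2.
\end{equation*}
Hence $c\leq2t$ and $|Z|\leq\gamma t$.

We claim that, for every $v\in V\setminus T$, the row $A_v$ differs from some vector of $\Theta^+$ at fewer than $\gamma'$ points of $W\setminus Z$. We may assume that $A_v|_W\notin\Theta^+$. By the maximality of $U$, the span of $\Theta^+$ and $A_v|_W$ has a subspace $\Sigma'$ with $|\supp\Sigma'|<\gamma'\dim\Sigma'$. It is not contained in $\Theta^+$, so it contains $A_v|_W-\theta$ for some $\theta\in\Theta^+$. Put
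\begin{equation*}
\Sigma_0:=\Sigma'\cap\Theta^+,\quad c_0:=\dim\Sigma_0=\dim\Sigma'-1,\quad c_1:=\dim(\Sigma_0\cap\Sigma).
\end{equation*}
The density of $\Theta^+$ gives $|Z\cap\supp\Sigma'|\geq\gamma'c_1$. Comparing $\Sigma$ with $\Sigma+\Sigma_0$ gives $|\supp\Sigma_0\setminus Z|\geq2\gamma'(c_0-c_1)$. Therefore
\begin{equation*}
2\gamma'(c_0-c_1)\leq|\supp\Sigma'\setminus Z|<\gamma'(c_0-c_1+1).
\end{equation*}
This forces $c_0=c_1$ and proves the claim.

Now delete the columns in $Z$, and add a row for each $v\in V\setminus T$ as in the claim. The cost changes by at most $-y+\gamma t+\gamma'y/D+\gamma t\leq-y/2+2\gamma t$. Minimality gives $t\geq y/(4\gamma)$.
\end{proof}

\section{A grouped lower bound}\label{sec:grouped}

Throughout this section we fix a model $(T,W,M)$, a set $U_0\subset V\setminus W$ and positive integers $\Delta,g$ with the following properties.
\begin{enumerate}
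\item[(A1)] $T\subset W$ and $\Delta\leq D$. Every row contains at most $\Delta$ errors, and every column at most $D$.
\item[(A2)] $|U_0|\leq7k$, and the vectors $A_u|_W$ $(u\in U_0)$ are linearly independent modulo the row space of $M$.
\item[(A3)] The space $\Theta$ spanned by these vectors and the rows of $M$ is $g$-dense, and $g\geq\max\{L^{23}k,L^2\Delta\}$.
\end{enumerate}
Let $H\subset T$ be the set of rows with more than $L^4k$ errors. A quantity is \emph{negligible} if it is smaller than every fixed power of $1/n$.

\subsection{Classes and flexible vertices}

For $v\in T$, put
\begin{equation*}
N(v):=\{w\in W\setminus\{v\}:M_{vw}\neq A_{vw}\},\qquad N[v]:=N(v)\cup\{v\}.
\end{equation*}
Partition $T$ into \emph{classes} of vertices with the same row of $M$, and write $\theta_X$ for the row of a class $X$. We call $X$ \emph{large} if $|X|>h/10$, and \emph{small} otherwise. For a large class put $q_X:=\lceil|X|/h\rceil$. Then $q_X\leq k$, $q_X\leq10|X|/h$ and $\sum_Xq_X\leq10k$.

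\begin{lemma}\label{lem:blocks}
Let $X$ and $Y$ be large classes, possibly equal. Then $\theta_X\in\{0,1\}^W$, and $M$ takes a single value $M_{XY}$ on $X\times Y$. Moreover, $M_{XY}=M_{YX}$.
\end{lemma}

\begin{proof}
By (\ref{eq:h}), $|X|>4D$. For $w\in W$, some $v\in X$ has no error at $w$, and so $\theta_X(w)\in\{0,1\}$. For $w,w'\in Y$, choose $v\in X$ such that none of $(v,w),(v,w'),(w,v),(w',v)$ is an error. The symmetry of $A$ gives $\theta_X(w)=\theta_Y(v)=\theta_X(w')$, which proves the other two assertions.
\end{proof}

Thus $w\in N(v)$ defines a graph on the union of the large classes, which we call the \emph{error graph}. On a set $Y$ such that $M$ is constant on $Y\times Y$, the error graph coincides with $G[Y]$ or its complement. There it has independence number at most $h$.

Two vertices $v,v'$ of a large class $X$ are \emph{close} if $|c_{U_0}(v)-c_{U_0}(v')|\leq4L^3q_X$. A vertex $v\in X$ is \emph{flexible} in each of the following two cases.
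\begin{enumerate}
\item[(F1)] $|N(v)|\geq L^3q_X$. In this case put $m(v):=L^3q_X$.
\item[(F2)] $q_X\geq L^2$, $q_X/10\leq|N(v)|<L^3q_X$, and at most $|X|/L^8$ vertices are close to $v$. In this case put $m(v):=\lceil q_X/10\rceil$.
\end{enumerate}
For each flexible $v$ fix a set $N'(v)\subset N(v)$ of size $m(v)$. Every vertex of $H$ is flexible or lies in a small class.

Let $X'$ be the set of nonflexible vertices of a large class $X$. We call $X$ \emph{active} if $|X'|\geq\frac9{10}|X|$, and then define
\begin{equation*}
d_X:=\frac1{|X'|}\sum_{v\in X'}|N(v)|,\qquad t_X:=\frac1{|X'|}\sum_{v\in X'}|N(v)\setminus X'|.
\end{equation*}
An active class is \emph{tight} if $1+d_X<2|X'|/h$.

\begin{lemma}\label{lem:tight}
If $X\neq Y$ are tight and $M_{XX}=M_{YY}$, then $M_{XY}=1-M_{XX}$.
\end{lemma}

\begin{proof}
Otherwise $M$ is constant on $(X'\cup Y')^2$. By Theorem \ref{thm:CW} and convexity,
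\begin{equation*}
h\geq\sum_{v\in X'\cup Y'}\frac1{1+|N(v)|}\geq\frac{|X'|}{1+d_X}+\frac{|Y'|}{1+d_Y}>h,
\end{equation*}
a contradiction.
\end{proof}

Let $s_0$ be the number of vertices of $T$ which lie in no set $X'$ with $X$ tight. The rest of the section proves the following bound.

\begin{theorem}\label{thm:grouped}
Under {\rm(A1)--(A3)},
\begin{equation}\label{eq:grouped}
f(G)\geq\frac{|T|+3|H|}h+\frac{|U_0|}2+\frac{s_0}{10h}+\sum_{X\text{ tight}}\frac{t_X}{2L^3}-n^{-3}.
\end{equation}
If $s_0=0$ and $t_X=0$ for every class, then also $f(G)\geq\sum_X(1+d_X)-n^{-3}$.
\end{theorem}

\subsection{Selection of the base vertices}

Let $\cS_0$ contain each flexible vertex, and each vertex of a small class, with probability $100/h$. For each active $X$ and $1\leq i\leq3q_X$, let $\cS_{X,i}$ contain each vertex of $X'$ with probability $L^5/(ih)$. All these choices are independent. Let $\cS$ be the union of these sets. Each vertex lies in $\cS$ with probability at most $\pi:=L^7/h$. By (\ref{eq:h}),
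\begin{equation}\label{eq:eps}
\varepsilon:=\pi(D+1)\leq4/L.
\end{equation}
For each $w\in W$, the expected number of $v\in\cS$ with $w\in N[v]$ is at most $\varepsilon$. Put
\begin{equation*}
W^*:=W\setminus\bigcup_{v\in\cS}N[v].
\end{equation*}

\begin{lemma}\label{lem:good}
The following hold except with negligible probability.
\begin{enumerate}
\item $|\cS|\leq L^8k$, and $|\cS\cap N(v)|\leq L^2$ for all $v\in T$.
\item Every large class $X$ satisfies $|X\setminus W^*|\leq|X|/10$ and $|\cS_0\cap X|\leq L^2q_X$.
\item If $v\in X$ satisfies {\rm(F2)}, then at most $q_X/100$ vertices of $\cS$ are close to $v$.
\item The restriction of $\Theta$ to $W^*$ is injective, and its image is $(g/2)$-dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (\ref{eq:chernoff}) and the union bound. The expectations in (1) are at most $L^7k$ and $\varepsilon$. The size of $X\setminus W^*$ is bounded by a sum of independent terms in $[0,D+1]$ with expectation at most $\varepsilon|X|$, and $|X|/D\geq L^8/20$. Also $\E|\cS_0\cap X|\leq100q_X$. The expectation in (3) is at most $q_X/L$, and $q_X\geq L^2$. Finally, (4) follows from Lemma \ref{lem:deletion} with $b=\Delta+1$, since $g\geq L^2\Delta$.
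\end{proof}

We call the sample \emph{good} if these properties hold. We now choose \emph{base vertices}, whose degrees will be separated, and attach to some of them a \emph{reservoir} of coordinates. There are four kinds.

First, every vertex of $U_0$ is a base vertex. Second, we take one vertex of $\cS_0$ from each small class which meets $\cS_0$.

Third, for a flexible $v\in\cS_0$ let
\begin{equation*}
R(v):=N'(v)\setminus\bigcup_{v'\in\cS\setminus\{v\}}N[v'].
\end{equation*}
If $|R(v)|\geq m(v)/2$, then $v$ is a base vertex with reservoir $R(v)$. By Markov's inequality, this happens with conditional probability at least $1-2\varepsilon\geq1/2$, given that $v\in\cS_0$.

Fourth, let $X$ be active. Define
\begin{gather*}
K_X:=\bigcup_{v\in\cS\setminus X'}N[v],\qquad X'':=X'\setminus K_X,\qquad N''(v):=N(v)\setminus K_X,\\
\mu_X:=\min\Bigl\{3q_X,\ 1+\frac1{|X''|}\sum_{v\in X''}|N''(v)|\Bigr\},
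\end{gather*}
with $\mu_X:=0$ if $X''=\varnothing$. These data are independent of the sets $\cS_{X,i}$. By Theorem \ref{thm:CW}, when $X''\neq\varnothing$,
\begin{equation}\label{eq:turan}
1+\frac1{|X''|}\sum_{v\in X''}|N''(v)\cap X'|\geq\frac{|X''|}h.
\end{equation}
In particular, $\mu_X\geq|X''|/h$.

If $|X''|<\frac45|X|$, which does not happen for a good sample, we choose nothing in $X'$. Otherwise put $q:=\lceil\mu_X\rceil$ and perform steps $i=1,\ldots,q$. Let $B_i$ be the union of the sets $N[u_j]$ over the vertices $u_j$ chosen before step $i$. Call $v\in X''\setminus B_i$ \emph{eligible} if
\begin{equation}\label{eq:eligible}
s_i(v):=|N''(v)\setminus B_i|-|N''(v)\cap B_i|\geq q-1-\lfloor i/2\rfloor.
\end{equation}
If $\cS_{X,i}$ contains an eligible vertex, take the first one in a fixed order as a base vertex $u_i$, with reservoir $R(u_i):=N''(u_i)\setminus B_i$. Otherwise skip the step. The chosen vertices form the \emph{group} of $X$.

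\begin{lemma}\label{lem:group-size}
The expected size of the group of $X$ is at least $\E\mu_X$ minus a negligible quantity.
\end{lemma}

\begin{proof}
Condition on $\cS\setminus X'$, and assume that $|X''|\geq\frac45|X|$. Put $\Delta_X:=L^3q_X$ and $\phi:=\mu_X-q+1\in(0,1]$. Vertices of $X'$ fail (F1), so $|N[v]|\leq\Delta_X$ on $X'$ and $|B_i|\leq(i-1)\Delta_X$. Also $\Delta_X\leq D$ and $\Delta_X\leq13L^3|X''|/h$.

Let $\tau:=q-2-\lfloor i/2\rfloor\geq-1$. Since every column has at most $D$ errors,
\begin{equation*}
\sum_{v\in X''}(s_i(v)-\tau)\geq|X''|(\phi+\lfloor i/2\rfloor)-2D|B_i|.
\end{equation*}
Each term on the left is at most $\Delta_X$, and it is positive only if $v$ is eligible or lies in $B_i$. Hence the number $e_i$ of eligible vertices satisfies
\begin{equation*}
e_i\Delta_X\geq|X''|(\phi+\lfloor i/2\rfloor)-3D\Delta_X(i-1).
\end{equation*}
By (\ref{eq:h}) we have $3D\Delta_X\leq|X''|/4$. Therefore
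\begin{equation*}
e_i\geq\frac h{13L^3}\Bigl(\phi+\frac{i-1}4\Bigr).
\end{equation*}
The set $\cS_{X,i}$ is independent of the earlier steps. So a step $i\geq2$ is skipped with probability at most $e^{-L^2/104}$. The first step succeeds with probability at least $1-e^{-\phi L^2/13}\geq\phi(1-e^{-L^2/13})$. As $q-1+\phi=\mu_X$, the lemma follows.
\end{proof}

Let $U$ be the set of all base vertices. Members of the groups of tight classes are called \emph{protected}. Define $\Phi$ by counting each protected base vertex with weight $1$ and each other base vertex with weight $9/10$. We shall show that $f(G)\geq\Phi$ for every good sample.

\subsection{Separation within classes}

Fix a good sample. By construction, the reservoirs are pairwise disjoint, and they are disjoint from $U$ and from $W^*$. Moreover, for distinct $u,v\in U\cap T$, the reservoir of $u$ misses $N[v]$, unless $u$ and $v$ belong to the same group and $u$ was chosen earlier.

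\begin{lemma}\label{lem:within}
There is a set $S_0$, consisting of $U$ and subsets of the reservoirs, with the following properties for every large class $X$.
\begin{enumerate}
\item The values $c_{S_0}(v)$ $(v\in U\cap X)$ are pairwise distinct, and differ by at most $L^4k$.
\item If $X$ is active, the values of $c_{S_0}$ on its group are covered by at most $L^8$ intervals, each containing at most $L^4q_X$ integers.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $S_0$ of this form and $v\in U\cap X$, put
\begin{equation*}
\beta(v):=c_{S_0}(v)-\sum_{w\in S_0\cap W}\theta_X(w)=c_{U_0}(v)+\sum_{w\in S_0\cap N[v]}(A_{vw}-\theta_X(w)).
\end{equation*}
On $U\cap X$, the functions $\beta$ and $c_{S_0}$ differ by a constant. By Lemma \ref{lem:blocks}, each $w\in S_0\cap N(v)$ contributes $1$ or $-1$ to the last sum. If $v$ belongs to the group, then $|N[v]|\leq L^3q_X$. If $v$ is flexible, then $|S_0\cap N[v]|\leq L^2+1+m(v)$ by Lemma \ref{lem:good}(1). In both cases
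\begin{equation}\label{eq:beta}
|\beta(v)-c_{U_0}(v)|\leq2L^3q_X.
\end{equation}
Since $|U_0|\leq7k$, this gives the bound on differences in (1).

We first treat the group. Apart from the fixed contribution of $U$, the value $\beta(u_i)$ depends on $R(u_i)$ and on the reservoirs of earlier members. The subsets of $R(u_i)$ give $|R(u_i)|+1$ consecutive contributions. The earlier reservoirs meet $N(u_i)$ inside $N''(u_i)\cap B_i$, so their contribution lies in a fixed interval of $|N''(u_i)\cap B_i|+1$ integers. By (\ref{eq:eligible}), there is therefore an interval $J_i$ of
\begin{equation*}
s_i(u_i)+1\geq q-\lfloor i/2\rfloor\geq q-i+1
\end{equation*}
integers, each of which is attainable as $\beta(u_i)$ whatever has been done with the earlier reservoirs. Choose distinct targets in the intervals $J_i$ in \emph{decreasing} order of $i$. This is possible because at most $q-i$ targets precede the one in $J_i$. Then realize the targets in \emph{increasing} order of $i$. Later reservoirs do not affect the values already realized.

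Next treat the flexible base vertices of $X$, one at a time. The reservoir of such a vertex $v$ gives more than $m(v)/2$ values for $\beta(v)$, and affects $\beta$ at no other base vertex. In case (F1), the class has at most $3q_X+L^2q_X\leq m(v)/2$ base vertices. In case (F2), by (\ref{eq:beta}), only base vertices close to $v$ can share its value, and there are at most $q_X/100\leq m(v)/2$ of them. So a new value is always available. This proves (1).

If $q_X<L^2$, the group has at most $3L^2$ members, and (2) is clear. Suppose that $q_X\geq L^2$. A member $u$ of the group satisfies
\begin{equation*}
|N(u)|\geq\frac q2-1\geq\frac{2|X|}{5h}-1\geq\frac{q_X}{10}.
\end{equation*}
Since $u$ is not flexible, more than $|X|/L^8$ vertices are close to it. Take a maximal set of members whose values of $c_{U_0}$ differ pairwise by more than $8L^3q_X$. No vertex is close to two of them, so there are at most $L^8$ of them. By (\ref{eq:beta}), every value of $\beta$ on the group is within $10L^3q_X$ of one of these values of $c_{U_0}$. This proves (2).
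\end{proof}

\subsection{Separation of different classes}

We complete $S_0$ by a subset of $W^*$. All base vertices of a class $X$ have the same row $\theta_X|_{W^*}$ on $W^*$. Hence adding such a subset preserves the differences obtained in Lemma \ref{lem:within}.

\begin{proposition}\label{prop:between}
For every good sample, $f(G)\geq\Phi$.
\end{proposition}

\begin{proof}
Put $s:=2L^8k$, so that $|U|\leq s$. For $v\in U$, let $a(v):=A_v|_{W^*}$. By (A2) and Lemma \ref{lem:good}(4), two base vertices have the same vector $a(v)$ only if they lie in the same class. The span of these $0$--$1$ vectors is $(g/2)$-dense. Let $r\leq s$ be its dimension, and fix $r$ of the vectors forming a basis. Theorem \ref{thm:Edmonds} gives $\lfloor g/2\rfloor$ disjoint sets of columns in $W^*$, each yielding a nonzero $r\times r$ determinant.

Consider the tight classes with nonempty groups, and list first those with $M_{XX}=0$. By Lemmas \ref{lem:blocks} and \ref{lem:tight}, the matrix $(M_{XY})$ has the first of the two forms
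\begin{equation*}
\begin{pmatrix}J-I&Q\\Q^{\mathsf T}&I\end{pmatrix},\qquad
\begin{pmatrix}I&-Q\\Q^{\mathsf T}&I\end{pmatrix},
\end{equation*}
where $J$ is the all-one matrix. Changing the sign of the upper rows and adding a matrix of rank at most one gives the second form. The latter is the identity plus a real skew-symmetric matrix, so its determinant $\delta$ is nonzero.

All these determinants have absolute value at most $s^s$, so each has at most $s$ prime divisors larger than $s$. By Chebyshev's estimate, there are at least $L^{19}k$ primes in $[L^{21}k,2L^{21}k]$. By averaging, one of them, say $p$, does not divide $\delta$ and divides at most half of the $r\times r$ determinants.

From now on we work modulo $p$. Let $\overline\Theta$ be the span of the vectors $a(v)$ over $\F_p$. It has dimension $r$ and at least $g/5\geq L^{23}k/5$ disjoint bases in $W^*$. By Lemma \ref{lem:additive} with $j=2L$, for every linear functional $\xi$ on $\overline\Theta$ there is a set $S^*\subset W^*$ such that $S:=S_0\cup S^*$ satisfies
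\begin{equation}\label{eq:control}
c_S(v)\equiv c_{S_0}(v)+\xi(a(v))\pmod p\qquad(v\in U).
\end{equation}
By Lemma \ref{lem:within}(1), base vertices in the same class receive distinct residues.

Order the distinct vectors $a(v)$ so that those of the tight classes with nonempty groups come first, in nonincreasing order of $q_X$. Select a basis $b_1,\ldots,b_r$ of $\overline\Theta$ greedily in this order. Since $W^*$ meets every large class and $p\nmid\delta$, at most one of these tight classes is skipped.

Let $X$ precede $Y$ among these tight classes. By Lemma \ref{lem:within}(2), their groups receive disjoint sets of residues as soon as $\xi(\theta_X|_{W^*}-\theta_Y|_{W^*})$ avoids a set of at most $2L^{20}q_X$ values. The argument of $\xi$ is nonzero, being a difference of distinct $0$--$1$ vectors. Attach this condition to the last $b_i$ occurring in its expansion. For a condition attached to $b_i$, the class $Y$ is either the class of $b_i$ or the skipped class. Hence, once $\xi(b_1),\ldots,\xi(b_{i-1})$ are fixed, the conditions attached to $b_i$ exclude at most
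\begin{equation*}
2\sum_X2L^{20}q_X\leq40L^{20}k\leq p/2
\end{equation*}
values of $\xi(b_i)$. Choose $\xi(b_1),\ldots,\xi(b_r)$ successively, each uniformly among the values not excluded. Then all protected vertices receive distinct residues.

For every nonzero $a\in\overline\Theta$, each value of $\xi(a)$ has probability at most $2/p$. To see this, condition on the choices before the last $b_i$ occurring in $a$. By (\ref{eq:control}), an unprotected base vertex therefore shares its residue with another base vertex with probability at most $2s/p\leq1/10$. So the expected number of distinct residues on $U$ is at least $\Phi$. Since $U\subset S$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:grouped}}

\begin{proof}
We omit negligible terms; their sum is less than $n^{-3}$. Since $\Phi\leq n$, Lemma \ref{lem:good} and Proposition \ref{prop:between} give $f(G)\geq\E\Phi$.

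Let $n_1$ be the number of flexible vertices, and $n_2$ the number of vertices in small classes. The flexible vertices contribute at least $\frac9{10}\cdot\frac{50}hn_1=45n_1/h$ to $\E\Phi$. A small class $X$ meets $\cS_0$ with probability at least $1-e^{-100|X|/h}\geq9|X|/h$. So the small classes contribute at least $8n_2/h$.

We claim that the group of an active class $X$ contributes at least
\begin{equation}\label{eq:contribution}
\frac{\E|X''|+\pi|X'|t_X}h+\sigma_X,\qquad
\sigma_X:=\begin{cases}t_X/(2L^3)&\text{if $X$ is tight},\\ |X'|/(10h)&\text{otherwise}.\end{cases}
\end{equation}
Note that each element of $W$ lies in $K_X$ with probability at most $\varepsilon$.

Suppose that $X$ is tight. Let $t''$ be the average of $|N''(v)\setminus X'|$ over $v\in X''$, with $t'':=0$ if $X''=\varnothing$. Then $\E t''\geq(1-2\varepsilon)t_X\geq t_X/2$ and $t''\leq L^3q_X$. By (\ref{eq:turan}),
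\begin{equation*}
\mu_X\geq\frac{|X''|}h+\min\{2q_X,t''\}\geq\frac{|X''|}h+\frac{2t''}{L^3}.
\end{equation*}
Since $\pi|X'|/h\leq\pi k\leq1/(2L^3)$, Lemma \ref{lem:group-size} gives (\ref{eq:contribution}).

Suppose that $X$ is not tight, and put
\begin{equation*}
\zeta:=\frac{\sum_{v\in X''}(1+|N''(v)|)}{\sum_{v\in X'}(1+|N(v)|)}\in[0,1].
\end{equation*}
Then $\E\zeta\geq1-2\varepsilon$ and $\mu_X\geq\zeta\min\{3q_X,1+d_X\}\geq2\zeta|X'|/h$. Hence the contribution is at least $1.7|X'|/h$. As $\pi t_X\leq\varepsilon$, we obtain (\ref{eq:contribution}) again.

It remains to account for the vertices lost in passing from $X'$ to $X''$. A sampled vertex $v$ in the set $X'$ of an active class removes at most $|N(v)\setminus X'|$ of them. Any other sampled vertex removes at most $D$, and $\pi D\leq1$. Thus
\begin{equation*}
\sum_{X\text{ active}}\E|X'\setminus X''|\leq\pi\sum_{X\text{ active}}|X'|t_X+n_1+n_2.
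\end{equation*}
Adding all contributions, we obtain
\begin{equation*}
\E\Phi\geq\frac9{10}|U_0|+\frac{44n_1+7n_2}h+\sum_{X\text{ active}}\Bigl(\frac{|X'|}h+\sigma_X\Bigr).
\end{equation*}
At most $10n_1+n_2$ vertices of $T$ lie outside the sets $X'$ of active classes, and $|H|\leq n_1+n_2$. Since
\begin{equation*}
44n_1+7n_2\geq\tfrac{11}{10}(10n_1+n_2)+3(n_1+n_2),
\end{equation*}
this proves (\ref{eq:grouped}).

Finally, suppose that $s_0=0$ and all $t_X$ vanish. Then every class is tight, $X'=X$, and $N[v]\subset X$ for $v\in X$. Hence $K_X\cap X=\varnothing$ and $\mu_X=1+d_X$ for every sample. Lemma \ref{lem:group-size} gives the second assertion.
\end{proof}

\section{The exact minimum and the extremal graphs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main-exact}}

\begin{proof}
Take the model $(T,W,M)$, the number $y$ and the set $U$ from Proposition \ref{prop:model}. Put $T_1:=T\cap W$, so that $|T_1|\geq n-2y$. Let $H_1\subset T_1$ be the set of rows with more than $L^4k$ errors. We claim that
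\begin{equation}\label{eq:final}
f(G)\geq\frac nh+\frac y{2h}-n^{-3}.
\end{equation}

Suppose that $|H_1|\geq y$. Restrict the model to the rows in $T_1$, and apply Theorem \ref{thm:grouped} with $U_0=\varnothing$, $\Delta=D$ and $g=\gamma$. This gives $f(G)\geq(n-2y+3y)/h-n^{-3}$, and hence (\ref{eq:final}).

Suppose that $|H_1|<y$. Since $h\geq28\gamma$, we may choose $U_0\subset U$ with $|U_0|=\lceil7y/h\rceil\leq7k$. Restrict the model to the rows in $T_1\setminus H_1$ and the columns in $W\setminus U_0$. Deleting at most $7k$ columns is injective on a $\gamma'$-dense space, and leaves it $L^{23}k$-dense. Thus (A1)--(A3) hold with $\Delta=L^4k$ and $g=L^{23}k$. Theorem \ref{thm:grouped} gives
\begin{equation*}
f(G)\geq\frac{n-3y}h+\frac{7y}{2h}-n^{-3},
\end{equation*}
which is (\ref{eq:final}).

By (\ref{eq:final}), the integer $hf(G)$ is larger than $n-1$. Hence $f(G)\geq\lceil n/h\rceil$.

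The Tur\'an graph with $k=\lceil n/h\rceil\leq h$ parts has no homogeneous set larger than $h$. In any induced subgraph, vertices of the same part have the same degree. So it attains the bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main-extremal}}

\begin{proof}
Both $f$ and $\hom$ are invariant under complementation. Let $G$ be the join of the graphs $hK_{q_i}$, with vertex sets $V_i$. For $v\in S\cap V_i$, we have $0\leq c_S(v)-|S\setminus V_i|<q_i$. Thus $f(G)\leq\sum_iq_i=n/h$, and equality holds by Theorem \ref{thm:main-exact}.

Conversely, suppose that $f(G)=n/h$. By (\ref{eq:final}) we have $y=0$, so $T=W=V$. Apply Theorem \ref{thm:grouped} with $U_0=\varnothing$, $\Delta=D$ and $g=\gamma$. A nonzero $t_X$ is at least $1/n$, so (\ref{eq:grouped}) forces $s_0=0$ and $t_X=0$ for every class. Thus there are no errors between different classes, and
\begin{equation*}
\sum_X\Bigl(1+d_X-\frac{|X|}h\Bigr)\leq n^{-3}.
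\end{equation*}
Each summand is nonnegative by Theorem \ref{thm:CW}, and is an integer multiple of $1/(h|X|)\geq n^{-2}$. Hence all summands vanish. By the equality case of Theorem \ref{thm:CW}, the error graph on $X$ is $hK_{q_X}$. So $G[X]$ is $hK_{q_X}$ if $M_{XX}=0$, and is its complement if $M_{XX}=1$.

Suppose that $M_{XX}=0$ and $M_{YY}=1$. Then $X$ contains an independent set of size $h$, and $Y$ contains a clique of size $h$. If $M_{XY}=0$, any vertex of $Y$ extends the independent set. If $M_{XY}=1$, any vertex of $X$ extends the clique. Both cases contradict $\hom(G)\leq h$. Hence all the values $M_{XX}$ agree. By Lemma \ref{lem:tight}, $G$ or its complement is the join of the graphs $hK_{q_X}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main-threshold}}

\begin{proof}
Let $k$ be large and $h\geq Ck(\log k)^{32}$. Let $G$ have more than $(k-1)h$ vertices and satisfy $\hom(G)\leq h$. Passing to an induced subgraph, we may assume that it has $n=(k-1)h+1\leq kh\leq h^2$ vertices. If $C$ is large, then $h\geq k(2\log h)^{32}\geq k(\log n)^{32}$, and therefore $h^2\geq n(\log n)^{32}$. Theorem \ref{thm:main-exact} gives $f(G)\geq\lceil n/h\rceil=k$.

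For the lower bound, take $h:=\lfloor k(\log k)^{-2}\rfloor$, $n:=kh$ and $p:=4\log n/h$. Then $n^{-1/2}\leq p\leq1/2$. The expected number of homogeneous sets of size $h$ in the random graph $G(n,p)$ is at most $2(ne^{-p(h-1)/2})^h$, which tends to $0$. Long and Ploscaru \cite{LP2023} proved that $f(G(n,p))=\Theta((pn^2)^{1/3})$ with high probability for $p$ in this range. Here $(pn^2)^{1/3}=O(k(\log k)^{-1/3})$. So some graph with $kh$ vertices has $\hom(G)\leq h$ and $f(G)<k$, and hence $h_0(k)>h$.
\end{proof}

\begin{remark}
The exponents $16$ and $32$ have not been optimized. Some power of $\log n$ is nevertheless needed by our method, since it enters through the union bounds in Lemma \ref{lem:good} and through Lemma \ref{lem:additive}.
\end{remark}

Two questions remain.

\begin{question}\label{q:log}
Is $h_0(k)=O(k)$? That is, does Theorem \ref{thm:main-exact} hold for $h\geq C\sqrt n$ with an absolute constant $C$?
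\end{question}

\begin{question}
Let $h$ be as in Theorem \ref{thm:main-exact}, and suppose that $h$ does not divide $n$. Which $n$-vertex graphs with $\hom(G)\leq h$ satisfy $f(G)=\lceil n/h\rceil$?
\end{question}

\end{document}
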